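\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Sharp thresholds for 2D MHD with only magnetic diffusion]
{Sharp Stability Thresholds for the 2D MHD System with only Magnetic Diffusion on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B35, 76E25, 76W05}
\keywords{MHD system, inviscid flow, global solutions, sharp regularity, instability.}

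\begin{abstract}
We study the two-dimensional incompressible MHD system with magnetic diffusion and no viscosity on the torus, near a constant magnetic field. For data with the reflection symmetry of Zhou and Zhu, we prove that the equilibrium is stable in $H^s$ for $s>5/2$ and unstable for $2<s\le 5/2$. Without symmetry, a field of direction $n$ is stable in $B^s_{2,1}$, $s>2$, if and only if $\inf_{k\ne0}|k|^{s-2}|n\cdot k|>0$. Thus the Sobolev threshold is $3$ for almost every direction, and a rational direction is unstable in every $H^s$, $s>2$. Above these thresholds, data of any size give global solutions when the field is strong enough.
\end{abstract}

\maketitle

\section{Introduction}

Magnetohydrodynamics (MHD) couples the motion of a conducting fluid to the magnetic field that it carries. In an inviscid fluid the velocity is damped only through its interaction with the diffusing field, and this damping is very weak in some directions. We determine when it is enough to stabilize a constant field. The system is
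\begin{equation}\label{mhd}
\begin{cases}
B_t+u\cdot\nabla B-\Delta B=B\cdot\nabla u,\\
u_t+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
\nabla\cdot u=\nabla\cdot B=0,
\end{cases}
\qquad x\in\T^2=[-\pi,\pi]^2,
\end{equation}
where $u$ is the velocity, $B$ the magnetic field and $p$ the total pressure. We group the earlier work according to the dissipation that is present.

\smallskip\noindent\textbf{1. Viscous and resistive.}
With both kinds of dissipation, the two-dimensional system is globally well posed for large data; see Duvaut and Lions \cite{DL} and Sermange and Temam \cite{ST}. Cao and Wu \cite{CW} treated mixed partial dissipation.

\smallskip\noindent\textbf{2. Inviscid and non-resistive.}
Bardos, Sulem and Sulem \cite{BSS} constructed global solutions near a strong constant field in the whole space. They used the separation of Alfv\'en waves, which does not occur on the torus.

\smallskip\noindent\textbf{3. Partially dissipative.}
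For viscous non-resistive fluids we refer to \cite{LXZ,PZZ} for small data and to \cite{TZ,JJ} for strong fields. The system \eqref{mhd} has global $H^1$ weak solutions \cite{LZ,CW}. Global regularity is known if $-\Delta$ is replaced by a higher power of itself \cite{CWY}, but it is open for \eqref{mhd}. Wei and Zhang \cite{WZ} proved global existence for small periodic data when $B$ has mean zero; see also \cite{YY}.

Near a nonzero constant field there are two kinds of results for \eqref{mhd}. Zhou and Zhu \cite{ZZ} took the field parallel to $e_2=(0,1)^\top$ and imposed a reflection symmetry. They obtained global, uniformly bounded solutions for data that are small in $H^5$. Jiu, Xie and Yan \cite{JXY} recently studied symmetric data in all dimensions. The other kind of result, introduced by Chen, Zhang and Zhou \cite{CZZ}, replaces the symmetry by a Diophantine condition on the direction $n$ of the field:
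\begin{equation}\label{dio}
\inf_{k\in\Z^2\setminus\{0\}}|k|^r|n\cdot k|>0 .
\end{equation}
Under \eqref{dio} with $r>1$, Zhai \cite{Zhai} proved stability in $H^s$ for $s>3r+5$, and asked whether \eqref{dio} can be removed. The regularity required by this approach was reduced by Xie, Jiu and Liu \cite{XJL} and by Bie, Fang and Zhou \cite{BFZ}. These works give sufficient conditions. To our knowledge, the optimal regularity has not been found in either setting.

\smallskip
Our aim is to find it in both settings, and to decide whether the symmetry can be dropped. The means of $u$ and $B$ are conserved. After a Galilean transformation we may assume that $u$ has mean zero. We write the mean of $B$ as $\alpha n$, with $\alpha>0$ and $|n|=1$, and put
\[
b=B-\alpha n,\qquad V=(u,b).
\]
All data $V_0=(u_0,b_0)$ are real, divergence free and of mean zero. We call them \emph{symmetric} if, as in \cite{ZZ},
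\begin{equation}\label{sym}
n=e_2,\qquad u_{0,1},\,b_{0,2}\ \text{are even in }x_2,\qquad u_{0,2},\,b_{0,1}\ \text{are odd in }x_2 .
\end{equation}
For $f=\sum_{k\ne0}\hat f_ke^{ik\cdot x}$ we use the Sobolev norm and the norm of the Besov space $B^s=B^s_{2,1}$,
\[
\|f\|_{H^s}^2=\sum_{k\neq0}|k|^{2s}|\hat f_k|^2,\qquad
\|f\|_{B^s}=\sum_{j\ge0}2^{js}\Big(\sum_{2^j\le|k|<2^{j+1}}|\hat f_k|^2\Big)^{1/2}.
\]
Thus $H^{s'}\subset B^s\subset H^s$ for $s'>s$.

Let $s>2$ and let $\X$ be $H^s$ or $B^s$. Within a given class of data, the equilibrium is called \emph{stable in $\X$} if there are $\eps_0,C>0$ such that every datum with $\|V_0\|_\X\le\eps_0$ has a unique global solution $V\in C([0,\infty);\X)$, and
\begin{equation}\label{stable}
\|V(t)\|_\X+(1+t)^{1/2}\|\nabla V(t)\|_{L^\infty}\le C\|V_0\|_\X,\qquad \lim_{t\to\infty}\|V(t)\|_\X=0 .
\end{equation}
It is called \emph{unstable in $\X$} if for every $\eps>0$ there is a smooth solution in the class, on some interval $[0,T]$, with
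\[
\|V(0)\|_\X\le\eps,\qquad \|u(T)\|_{H^s}\ge1/\eps .
\]

\begin{theorem}\label{thm1}
Let $n=e_2$, $\alpha>0$ and $s>2$, and consider symmetric data. The equilibrium is stable in $H^s$ if $s>5/2$ and unstable in $H^s$ if $s\le5/2$. It is stable in $B^s$ if $s\ge5/2$ and unstable in $B^s$ if $s<5/2$.
\end{theorem}

For data without symmetry we define
\[
s_*(n)=2+\inf\{r:\ \eqref{dio}\text{ holds}\}.
\]
Dirichlet's theorem gives $s_*(n)\ge3$. Equality holds for almost every $n$ and, by Roth's theorem, whenever the slope of $n$ is an algebraic irrational. If $n$ is parallel to an integer vector or has a Liouville slope, then $s_*(n)=\infty$.

\begin{theorem}\label{thm2}
Let $|n|=1$, $\alpha>0$ and $s>2$, and impose no symmetry.
\begin{itemize}
\item[(i)] If \eqref{dio} holds with $r=s-2$, the equilibrium is stable in $B^s$. Otherwise it is unstable both in $B^s$ and in $H^s$.
\item[(ii)] If $\sum_{k\ne0}|k|^{4-2s}|n\cdot k|^{-2}<\infty$, the equilibrium is stable in $H^s$.
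\end{itemize}
In particular, it is stable in $H^s$ for $s>s_*(n)$ and unstable in $H^s$ for $s<s_*(n)$.
\end{theorem}

A strong field removes the smallness assumption.

\begin{theorem}\label{thm3}
Consider either symmetric data with $s>5/2$, or general data with $s>s_*(n)$. For every $R>0$ there is $\alpha_0=\alpha_0(R,s,n)$ with the following property. If $\alpha\ge\alpha_0$ and $\|V_0\|_{H^s}\le R$, then there is a unique global solution $V\in L^\infty(0,\infty;H^s)$, and $\|\nabla V(t)\|_{L^\infty}=O(t^{-1/2})$.
\end{theorem}

In all the existence statements, smooth data give smooth solutions. We work throughout with the system for the perturbation,
\begin{equation}\label{sys}
\begin{cases}
b_t+u\cdot\nabla b-\Delta b=b\cdot\nabla u+\alpha n\cdot\nabla u,\\
u_t+u\cdot\nabla u+\nabla p=b\cdot\nabla b+\alpha n\cdot\nabla b,\\
\nabla\cdot u=\nabla\cdot b=0 .
\end{cases}
\end{equation}

We now describe the proofs. At high frequency, the velocity mode $k$ is damped at a rate close to $\alpha^2\theta_k^2$, where $\theta_k\approx|n\cdot k|/|k|$. The argument of \cite{ZZ} converts this damping into decay by giving up derivatives, and puts a power of $1+t$ on a lower order energy. We use instead a single top order energy, in which each mode has its own weight $1+ct\theta_k^2$. This is compatible with the Euler nonlinearity, because the symbol of that nonlinearity vanishes when the interacting frequencies are all orthogonal to $n$; see Proposition \ref{prop}. The damping of $u$ is recovered from a cross term as in \cite{ZZ}. Related anisotropic estimates are used for the porous media equation in \cite{El,BCP,BJPW}.

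For instability we construct small solutions that strongly amplify a wave packet, using the geometric optics method of \cite{FV,LH}. Without symmetry a plane wave does this. With symmetry we stack many thin layers, whose strains add up while their $H^{5/2}$ norms add in square. The idea of first producing a large deformation and then inserting an oscillation is due to Bourgain and Li \cite{BL}. We measure the strain of each layer by an exact identity on a line of symmetry.

\begin{remark}
Theorem \ref{thm2} shows that the uniform bounds of \cite{ZZ} fail without \eqref{sym}, however smooth the data are, and that a Diophantine condition is necessary for stability without symmetry. Two questions remain. First, our unstable solutions grow, but we do not show that they blow up. We do not decide whether all small nonsymmetric data near $\alpha e_2$ have global solutions. Second, for general data in $H^s$ we leave open the case in which the series in (ii) diverges but has bounded terms. This can happen only at $s=s_*(n)$.
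\end{remark}

\section{Preliminary}

We write $\omega=\curl u=\partial_1u_2-\partial_2u_1$, $j=\curl b$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The Leray projection is $\mathbb P$, and $L^2(\T^2)$ carries the normalized measure.

We use three standard facts. First, smooth data have a unique smooth solution on a maximal time interval. By the commutator estimate of Kato and Ponce \cite{KP}, for every real $m\ge1$ it satisfies
\begin{equation}\label{tame}
\|V(t)\|_{H^m}\le\|V(0)\|_{H^m}\exp\Big(C_m\int_0^t\|\nabla V\|_{L^\infty}\,d\tau\Big),
\end{equation}
with $C_m$ independent of $\alpha$. The solution continues as long as the integral is finite. Second, let $V$ solve \eqref{sys}, and let $V^\sharp$ solve it with extra mean-zero forces $f_1$ in the velocity equation and $f_2$ in the magnetic equation. If both are Lipschitz in $x$, the energy identity for the difference gives
\begin{equation}\label{L2}
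\frac{d}{dt}\|V-V^\sharp\|_{L^2}^2\lesssim(1+\|\nabla V^\sharp\|_{L^\infty})\|V-V^\sharp\|_{L^2}^2+\|\mathbb Pf_1\|_{L^2}^2+\|f_2\|_{H^{-1}}^2 .
\end{equation}
This gives uniqueness, and hence \eqref{sym} persists in time. Third, we have $\|\nabla f\|_{L^\infty}\lesssim\|f\|_{B^2}$ and, for $s_1<s<s_2$ with $s=(1-\vartheta)s_1+\vartheta s_2$,
\begin{equation}\label{interp}
\|f\|_{B^s}\lesssim\|f\|_{H^{s_1}}^{1-\vartheta}\|f\|_{H^{s_2}}^{\vartheta}.
\end{equation}

Let $\kappa=1$ for symmetric data and $\kappa=0$ for general data. For $k\in\Z^2\setminus\{0\}$ put
\[
\nu_k=\big(\kappa+(n\cdot k)^2\big)^{1/2},\qquad\theta_k=\nu_k/|k|\le\sqrt2 .
\]
For a symmetric solution $\hat u_k=0$ when $k_2=0$, since $u_2$ is odd in $x_2$ and $k\cdot\hat u_k=0$. So in both cases
\begin{equation}\label{nu}
\nu_k^2|\hat u_k|^2\le2(n\cdot k)^2|\hat u_k|^2 .
\end{equation}

A function $\lambda:[1,\infty)\to(0,\infty)$ is called \emph{admissible} if
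\begin{equation}\label{adm}
(r/r')^{5/4}\le\lambda(r)/\lambda(r')\le(r/r')^s\quad(r\ge r'\ge1),
\qquad \sum_{k\neq0}\lambda_k^{-2}\theta_k^{-2}\le1,
\end{equation}
where $\lambda_k=\lambda(|k|)$. We set $\|f\|_\lambda^2=\sum|k|^2\lambda_k^2|\hat f_k|^2$. For $\tau\ge0$ define
\[
w_k=1+\tau\theta_k^2,\qquad a_k=\lambda_kw_k,\qquad A_k=|k|a_k .
\]
For nonzero $k,l,q$ with $k+l+q=0$, let $S(k,l,q)$ be the sum of $a_k^2|q|^{-2}(q\times l)$ over the six permutations of $k,l,q$. Here $q\times l=q_1l_2-q_2l_1$. Since $q\times l=l\times k=k\times q$, we have
\begin{equation}\label{S}
S=(q\times l)\Big[(a_k^2-a_l^2)\big(|q|^{-2}-|l|^{-2}\big)+(a_l^2-a_q^2)\big(|k|^{-2}-|l|^{-2}\big)\Big].
\end{equation}
The next proposition is the main point of the stability proof.

\begin{proposition}\label{prop}
Let $\lambda$ be admissible and let $k+l+q=0$, with $k,l,q\neq0$. The following bounds hold with constants depending only on $s$.
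\begin{itemize}
\item[(i)] If $|q|\le|l|$, then $A_k\lesssim A_lw_q$.
\item[(ii)] If $|q|\le|l|\le|k|$, then $|S|\lesssim a_ka_l\big(\theta_q+(\theta_k+\theta_l)w_q\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Each of $\nu_k,\nu_l,\nu_q$ is at most the sum of the other two. In both parts $|k|\le2|l|$.

(i) By \eqref{adm} we have $\lambda_k/|k|\lesssim\lambda_l/|l|$. Since $\nu_q\le|l|\theta_q$,
\[
A_k=\frac{\lambda_k}{|k|}\big(|k|^2+\tau\nu_k^2\big)\lesssim\frac{\lambda_l}{|l|}\big(|l|^2+\tau\nu_l^2+\tau\nu_q^2\big)\le|l|\lambda_l(w_l+\tau\theta_q^2)\le A_lw_q .
\]

(ii) Let $\theta_+$ and $\theta_-$ be the larger and the smaller of $\theta_k,\theta_l$, and put
\[
w_\pm=1+\tau\theta_\pm^2,\qquad\sigma=|q|/|k|,\qquad\mu=\theta_q+\theta_- .
\]
We first claim that
\begin{equation}\label{geom}
|q\times l|\le|q||k|\mu,\qquad|\theta_k-\theta_l|\le2\sigma\mu,\qquad\sigma\theta_q\le2\theta_+ .
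\end{equation}
Taking components along $n$ and $n^\perp$ gives $|q\times l|\le|q||l|(\theta_q+\theta_l)$. The same bound holds with $k$ in place of $l$, and $|q\times l|=|q\times k|$. This proves the first inequality. For the second, write
\[
|\theta_k-\theta_l|=\frac{\big|\nu_k-\nu_l+\theta_l(|l|-|k|)\big|}{|k|}\le\frac{|q|}{|k|}(\theta_q+\theta_l),
\]
and use also the bound with $k$ and $l$ exchanged. The third follows from $\nu_q\le\nu_k+\nu_l$.

By \eqref{geom} we have $\theta_+\le3\mu$, so $w_+\lesssim1+\tau\theta_+\mu$. We also have $|w_k-w_l|\lesssim\sigma\tau\theta_+\mu$ and, by \eqref{adm}, $|\lambda_k-\lambda_l|\lesssim\sigma\lambda_k$. Therefore
\[
|a_k^2-a_l^2|\lesssim\sigma\lambda_k^2w_+(1+\tau\theta_+\mu),\qquad a_l^2\lesssim\lambda_k^2w_+(1+\tau\theta_+\mu).
\]
Since $\big||k|^{-2}-|l|^{-2}\big|\lesssim\sigma|k|^{-2}$, formula \eqref{S} gives
\begin{equation}\label{S2}
|S|\lesssim\frac\mu\sigma|a_k^2-a_l^2|+\sigma^2\mu(a_l^2+a_q^2)
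\lesssim\lambda_k^2w_+(\mu+\tau\theta_+\mu^2)+\sigma^2\mu a_q^2 .
\end{equation}
For the first term on the right,
\[
\mu+\tau\theta_+\mu^2\le\theta_q+\theta_++2\theta_+(\tau\theta_q^2+\tau\theta_-^2)\lesssim w_-(\theta_q+\theta_+w_q).
\]
For the second, the last inequality in \eqref{geom} gives $\sigma^2w_q\lesssim w_+$ and $\sigma\mu\lesssim\theta_+$, while \eqref{adm} gives $\lambda_q^2\le\sigma\lambda_k^2$. Hence $\sigma^2\mu a_q^2\lesssim\lambda_k^2w_+\theta_+w_q$. We conclude because $\lambda_k^2w_+w_-\lesssim a_ka_l$.
\end{proof}

We now introduce the energies. Put
\[
\eta=\min\{1,\alpha^2\},\qquad c_0=\eta/48,\qquad\tau=c_0t,
\]
and define
\begin{equation}\label{energy}
\begin{split}
\E(t)&=\sum_kA_k^2\big(|\hat u_k|^2+|\hat b_k|^2\big),\\
\D(t)&=\sum_kA_k^2\big(\theta_k^2|\hat u_k|^2+|k|^2|\hat b_k|^2\big),\qquad
g(t)^2=\sum_ka_k^{-2}.
\end{split}
\end{equation}
We integrate $g^2$ term by term, and we also use $w_k\ge c_0\theta_k^2(1+t)$. By \eqref{adm} this gives
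\begin{equation}\label{g}
\int_0^\infty g^2\,dt=\frac1{c_0}\sum_k\lambda_k^{-2}\theta_k^{-2}\le\frac1{c_0},\qquad g(t)^2\le\frac1{c_0(1+t)} .
\end{equation}
The Cauchy--Schwarz inequality and \eqref{adm} also yield
\begin{equation}\label{wiener}
\begin{gathered}
\sum_kw_k\big(|k||\hat u_k|+|k|^2|\hat b_k|\big)\lesssim\D^{1/2},\\
\sum_k\theta_k|k||\hat u_k|\le g\D^{1/2},\qquad
\sum_k|k||\hat V_k|\le g\E^{1/2}.
\end{gathered}
\end{equation}

\section{Energy estimate and the proof of stability}

\subsection{\textit{A priori} estimate}
In this subsection $\lambda$ is admissible and $V$ is a smooth solution, symmetric if $\kappa=1$. All constants depend only on $s$ and $\eta$. In particular they are uniform for $\alpha\ge1$.

\begin{lemma}\label{lem1}
There is a functional $\widetilde\E$ with $\frac12\E\le\widetilde\E\le\frac32\E$ such that
\begin{equation}\label{main}
\frac{d}{dt}\widetilde\E+\frac\eta8\D\lesssim\E^{1/2}\D+g\,\E\,\D^{1/2}.
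\end{equation}
\end{lemma}

\begin{proof}
We treat first the linear terms and then the nonlinear ones. Put $\gamma_k=\alpha n\cdot k$, $F=\mathbb P(b\cdot\nabla b-u\cdot\nabla u)$ and $G=b\cdot\nabla u-u\cdot\nabla b$. Then
\[
\hat u_k'=i\gamma_k\hat b_k+\hat F_k,\qquad\hat b_k'=-|k|^2\hat b_k+i\gamma_k\hat u_k+\hat G_k .
\]
The nonlinear terms are divergences, so
\begin{equation}\label{Q}
|\hat F_k|+|\hat G_k|\lesssim|k|Q_k,\qquad Q_k=\sum_{l+q=k}|\hat V_l||\hat V_q| .
\end{equation}
The quantity $I_k=\operatorname{Im}(\hat b_k\cdot\overline{\hat u_k})$ satisfies
\begin{equation}\label{I}
I_k'=\gamma_k\big(|\hat u_k|^2-|\hat b_k|^2\big)-|k|^2I_k+\operatorname{Im}\big(\hat G_k\cdot\overline{\hat u_k}+\hat b_k\cdot\overline{\hat F_k}\big).
\end{equation}
Define
\[
m_k=\frac{\eta\,n\cdot k}{\alpha|k|^2},\qquad E_k=|\hat u_k|^2+|\hat b_k|^2-m_kI_k,\qquad\widetilde\E=\sum_kA_k^2E_k .
\]
Since $\eta\le\alpha$, we have $|m_k||k|\le|n\cdot k|/|k|\le\min\{1,\theta_k\}$. This proves the bounds for $\widetilde\E$.

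The linear terms contribute to $E_k'$ the amount
\[
-2|k|^2|\hat b_k|^2-\eta\frac{(n\cdot k)^2}{|k|^2}\big(|\hat u_k|^2-|\hat b_k|^2\big)+\frac{\eta\,n\cdot k}{\alpha}I_k
\le-\frac12|k|^2|\hat b_k|^2-\frac\eta2\frac{(n\cdot k)^2}{|k|^2}|\hat u_k|^2 .
\]
Here we used Young's inequality and $\eta\le\alpha^2$. By \eqref{nu}, they contribute at most $-\eta\D/4$ to $\widetilde\E'$. Since $\partial_tA_k^2\le2c_0\theta_k^2A_k^2$, the time derivative of the weight contributes at most $6c_0\D=\eta\D/8$. Thus
\[
\frac{d}{dt}\widetilde\E+\frac\eta8\D\le M_1+M_2+M_3+M_4,
\]
where
\begin{align*}
M_1&=-2\operatorname{Re}\sum A_k^2\,\widehat{(u\cdot\nabla u)}_k\cdot\overline{\hat u_k},&
M_2&=2\operatorname{Re}\sum A_k^2\,\widehat{(b\cdot\nabla b)}_k\cdot\overline{\hat u_k},\\
M_3&=2\operatorname{Re}\sum A_k^2\,\hat G_k\cdot\overline{\hat b_k},&
M_4&=-\operatorname{Im}\sum A_k^2m_k\big(\hat G_k\cdot\overline{\hat u_k}+\hat b_k\cdot\overline{\hat F_k}\big).
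\end{align*}

Proposition \ref{prop}(i), Young's convolution inequality and \eqref{wiener} give
\[
\|AQ\|_{\ell^2}\lesssim\|A\hat V\|_{\ell^2}\|w\hat V\|_{\ell^1}\lesssim\E^{1/2}\D^{1/2}.
\]
By \eqref{Q} and $|m_k||k|\le\theta_k$, it follows that
\[
|M_3|+|M_4|\lesssim\sum_kA_k^2Q_k\big(\theta_k|\hat u_k|+|k||\hat b_k|\big)\lesssim\E^{1/2}\D .
\]
In $M_2$ we write $b\cdot\nabla b=\nabla\cdot(b\otimes b)$ and put the derivative on the factor of higher frequency. The same argument gives
\[
|M_2|\lesssim\big\|A|k|\hat b\big\|_{\ell^2}\|w\hat b\|_{\ell^1}\|A\hat u\|_{\ell^2}\lesssim\E^{1/2}\D .
\]

For $M_1$ we pass to the vorticity. We have $\curl(u\cdot\nabla u)=u\cdot\nabla\omega$, $u=\nabla^\perp\Delta^{-1}\omega$ and $|\hat\omega_k|=|k||\hat u_k|$. Hence
\[
M_1=-2\sum_{k+l+q=0}a_k^2\frac{q\times l}{|q|^2}\,\hat\omega_k\hat\omega_l\hat\omega_q
=-\frac13\sum_{k+l+q=0}S(k,l,q)\,\hat\omega_k\hat\omega_l\hat\omega_q .
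\]
As $S$ is symmetric, it is enough to estimate the terms with $|q|\le|l|\le|k|$. Proposition \ref{prop}(ii) and \eqref{wiener} give
\[
|M_1|\lesssim\|\theta\hat\omega\|_{\ell^1}\|a\hat\omega\|_{\ell^2}^2+\|w\hat\omega\|_{\ell^1}\|a\theta\hat\omega\|_{\ell^2}\|a\hat\omega\|_{\ell^2}
\lesssim g\,\E\,\D^{1/2}+\E^{1/2}\D .
\]
Adding the four estimates proves \eqref{main}.
\end{proof}

\begin{lemma}\label{lem2}
There is $\eps_1>0$ such that if $\|V(0)\|_\lambda\le\eps_1$, then $V$ is global and
\begin{equation}\label{bounds}
\begin{split}
&\sup_{t\ge0}\Big(\|V\|_\lambda+(1+t)^{1/2}\|\nabla V\|_{L^\infty}\Big)\\
&\qquad+\int_0^\infty\|n\cdot\nabla u\|_{L^\infty}\,dt+\Big(\int_0^\infty\|b\|_{W^{2,\infty}}^2\,dt\Big)^{1/2}\lesssim\|V(0)\|_\lambda .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Note that $\E(0)=\|V(0)\|_\lambda^2$. If $\eps_1$ is small, then on any interval $[0,t]$ on which $\E\le8\eps_1^2$, Lemma \ref{lem1} and Young's inequality give
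\[
\widetilde\E'+\frac\eta{16}\D\le C\eps_1^2g^2\widetilde\E .
\]
We apply Gronwall's inequality and \eqref{g}. After decreasing $\eps_1$, we obtain
\[
\widetilde\E(t)+\frac\eta{16}\int_0^t\D\,dt'\le2\widetilde\E(0).
\]
Thus $\E(t)\le6\E(0)\le6\eps_1^2$, and by continuity these bounds hold throughout the lifespan. By \eqref{wiener} and \eqref{g} they imply \eqref{bounds} there. In particular $\nabla V$ is bounded, so the solution is global.
\end{proof}

\subsection{Proof of stability in Theorems \ref{thm1} and \ref{thm2}}\label{sec:stab}
Put
\[
\Sigma_j=\sum_{2^j\le|k|<2^{j+1}}|k|^{4-2s}\nu_k^{-2}.
\]
In the symmetric case $\nu_k^2=1+k_2^2$, so $\Sigma_j\lesssim2^{j(5-2s)}$. In the general case we use the classical spacing argument for small divisors \cite{Ru}. Under \eqref{dio}, the numbers $n\cdot k$ with $|k|<2^{j+1}$, which include $0$, are at mutual distance at least $c2^{-jr}$. Hence $\sum_{0<|k|<2^{j+1}}|n\cdot k|^{-2}\lesssim2^{2jr}$, and
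\[
\Sigma_j\lesssim2^{2j(r+2-s)}.
\]
So whenever the theorems assert stability in $B^s$ we have $\sup_j\Sigma_j<\infty$, and whenever they assert stability in $H^s$ we have $\sum_j\Sigma_j<\infty$. In all these cases $s\ge5/2$.

Fix $V_0\ne0$ in $\X$. We construct an admissible $\lambda$ such that
\begin{equation}\label{env}
\|V_0\|_\lambda\lesssim\|V_0\|_\X,\qquad\|f\|_\X\lesssim\|f\|_\lambda,\qquad
\lim_{N\to\infty}\sup_{\|f\|_\lambda\le1}\|P_{>N}f\|_\X=0,
\end{equation}
with implicit constants independent of $V_0$. Here $P_{>N}$ is the projection onto $|k|>N$, and $P_{\le N}=1-P_{>N}$. We take $\lambda(r)=Kr^{s-1}\rho(r)$, where $K$ is a constant and
\[
|\log\rho(r)-\log\rho(r')|\le\tfrac14|\log r-\log r'| .
\]
This ensures the first condition in \eqref{adm}.

If $\X=H^s$, use dominated convergence to choose $R_m\ge2^m$, $m\ge1$, such that
\[
\sum_k|k|^{2s}\min\{1,(|k|/R_m)^{1/2}\}|\hat V_{0,k}|^2\le2^{-m}\|V_0\|_{H^s}^2 .
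\]
Put $\rho(r)^2=1+\sum_m\min\{1,(r/R_m)^{1/2}\}$. Then $\rho\ge1$ increases to infinity, and \eqref{env} holds. The second condition in \eqref{adm} holds with $K^2=\sum_j\Sigma_j$.

If $\X=B^s$, we use a frequency envelope \cite{Tao}. Write $\|V_0\|_{B^s}=\sum_jc_j$ as in the definition of the norm, and put
\[
\rho(r)^{-2}=\|V_0\|_{B^s}^{-1}\sum_jc_j\min\{r2^{-j},2^jr^{-1}\}^{1/2}.
\]
Then $\sum_j\rho(2^j)^{-2}\lesssim1$ and $c_j\rho(2^j)^2\le\|V_0\|_{B^s}$. These two bounds and the Cauchy--Schwarz inequality give \eqref{env}. The second condition in \eqref{adm} holds with $K^2=C\sup_j\Sigma_j$.

Now let $\|V_0\|_\X$ be small. Lemma \ref{lem2} applies to the smooth data $P_{\le N}V_0$, which are symmetric if $V_0$ is. By \eqref{L2} the corresponding solutions converge in $C([0,T];L^2)$ for every $T$. By \eqref{bounds} and the last property in \eqref{env}, they converge in $C([0,T];\X)$. The limit is the unique solution, and it satisfies \eqref{bounds}. Each of its Fourier coefficients tends to zero as $t\to\infty$, so \eqref{env} gives $\|V(t)\|_\X\to0$. This proves \eqref{stable}. For later use we record that the left side of \eqref{bounds} is at most $C\|V_0\|_\X$. \qed

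\subsection{Proof of Theorem \ref{thm3}}
We obtain bounds for smooth data that depend only on $R,s,n$. The general case then follows by truncation and \eqref{L2}. Let $\alpha\ge1$, and write $C_R$ for constants depending only on $R,s,n$.

The energy identity gives $\|V\|_{L^2}\le R$ and $\int\|b\|_{H^1}^2\,dt\le R^2$. We recall the $H^1$ estimate of \cite{LZ,CW}. The curl of \eqref{sys} is
\[
\omega_t+u\cdot\nabla\omega=B\cdot\nabla j,\qquad j_t+u\cdot\nabla j-\Delta j=B\cdot\nabla\omega+O(|\nabla u||\nabla b|).
\]
Since $\|\nabla b\|_{L^4}^2\lesssim\|b\|_{H^1}\|b\|_{H^2}$, the function $\E_1=\|V\|_{H^1}^2$ satisfies
\begin{equation}\label{H1}
\E_1'+\|b\|_{H^2}^2\le C\|b\|_{H^1}^2\E_1,
\end{equation}
with $C$ independent of $\alpha$.

Let $T\ge1$ be large, to be fixed in terms of $R,s,n$, and put $N=e^{4T}$. Suppose that $\|V\|_{H^s}\le e^T$ on $[0,T_1]\subset[0,T]$. Define
\[
\Psi=\sum_{k\in\mathcal K}\frac{|k|^4}{\gamma_k}I_k,\qquad\mathcal K=\{|k|\le N:\ n\cdot k\ne0\},\qquad
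\D_1=\|P_{\le N}u\|_{H^2}^2+\|b\|_{H^2}^2 .
\]
Recall that $\hat u_k=0$ if $n\cdot k=0$. By \eqref{I} and the bound $|\hat F_k|+|\hat G_k|\lesssim|k|R^2$, there is $\alpha_0=\alpha_0(R,T,n)$ such that for $\alpha\ge\alpha_0$,
\[
|\Psi|\le e^{-T},\qquad\Psi'\ge\|P_{\le N}u\|_{H^2}^2-\|b\|_{H^2}^2-e^{-T}.
\]
Moreover $\E_1\le\D_1+N^{2-2s}e^{2T}\le\D_1+e^{-T}$. The function $\widetilde\E_1=\E_1-\Psi/2+e^{-T}$ therefore satisfies $\E_1\le\widetilde\E_1\le\D_1+3e^{-T}$, and \eqref{H1} gives
\[
\widetilde\E_1'+\tfrac14\widetilde\E_1+\tfrac14\D_1\le C\|b\|_{H^1}^2\widetilde\E_1+2e^{-T}.
\]
By Gronwall's inequality,
\begin{equation}\label{exp}
e^{t/4}\E_1(t)+\int_0^te^{t'/4}\D_1(t')\,dt'\le C_R\qquad(t\le T_1).
\end{equation}
Splitting the Fourier series at $|k|=N$ and using $s>5/2$, we find
\[
\|\nabla V\|_{L^\infty}\lesssim(\log N)^{1/2}\D_1^{1/2}+N^{2-s}\|V\|_{H^s}\lesssim(T\D_1)^{1/2}+e^{-T}.
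\]
So $\int_0^{T_1}\|\nabla V\|_{L^\infty}\,dt\le C_R\sqrt T$ by \eqref{exp}, and \eqref{tame} gives $\|V\|_{H^s}\le Re^{C_R\sqrt T}$. For large $T$ this is less than $e^T/2$. By continuity the solution exists on $[0,T]$ and obeys these bounds there.

Fix $s'<s$ above the threshold $5/2$ or $s_*(n)$. Interpolating the $H^s$ bound with \eqref{exp}, we see that $\|V(T)\|_{H^{s'}}$ is as small as we wish if $T$ is large. The weight
\[
\lambda(r)=K\big(r^{s'-1}+e^{-2T}r^{s-1}\big)
\]
is admissible for some $K=K(s',n)$, and $\|V(T)\|_\lambda\le K(\|V(T)\|_{H^{s'}}+e^{-T})$. We fix $T$ so that this is at most $\eps_1$, which does not depend on $\alpha\ge1$. Lemma \ref{lem2}, applied from time $T$, completes the proof. \qed

\section{The proof of instability}

\subsection{Amplification of wave packets}
Let $V$ be a smooth solution on $[0,T]$. For a divergence-free pair $Z=(z,\zeta)$ of mean zero, the linearized equations are expressed by
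\begin{align*}
L_1Z&=(\partial_t+u\cdot\nabla)\curl z+z\cdot\nabla\omega-B\cdot\nabla\curl\zeta-\zeta\cdot\nabla j,\\
L_2Z&=(\partial_t+u\cdot\nabla-\Delta)\zeta+z\cdot\nabla b-B\cdot\nabla z-\zeta\cdot\nabla u .
\end{align*}
The following lemma allows us to insert a high-frequency perturbation. Errors in the magnetic equation are measured in $H^{-1}$, as in \cite{JX}.

\begin{lemma}\label{lem3}
Let $s>2$. Suppose that $Z_h$ is a family of smooth such pairs and that, uniformly on $[0,T]$ as $h\to0$,
\[
\|Z_h\|_{H^m}=O(h^{s-m})\quad(m=0,1,2,\dots),\qquad\|L_1Z_h\|_{H^{-1}}+\|L_2Z_h\|_{H^{-1}}=o(h^s).
\]
Then for small $h$ the solution $V^h$ with data $V(0)+Z_h(0)$ is smooth on $[0,T]$, and
\[
\sup_{[0,T]}\|V^h-V-Z_h\|_{B^s}\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{interp}, $Z_h$ is bounded in $B^s$ and $\|\nabla Z_h\|_{L^\infty}=O(h^{s-2})$. So the terms quadratic in $Z_h$ are $o(h^s)$ in $L^2$. For $f$ of mean zero we have $\|\mathbb Pf\|_{L^2}=\|\curl f\|_{H^{-1}}$. Hence \eqref{L2} with $V^\sharp=V+Z_h$ shows that $W_h=V^h-V-Z_h$ is $o(h^s)$ in $L^2$, on the part of $[0,T]$ where $V^h$ exists.

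Fix an integer $m>s$. As long as $\|W_h\|_{B^s}\le1$, the gradient of $V^h$ is bounded independently of $h$, so \eqref{tame} gives $\|W_h\|_{H^m}=O(h^{s-m})$. Then \eqref{interp} gives $\|W_h\|_{B^s}=o(1)$. A continuity argument completes the proof.
\end{proof}

Suppose now that $u(t,0)=0$ on $[0,T]$. For a nonzero solution $\xi(t)\in\mathbb R^2$ of $\xi_i'=-\xi\cdot\partial_iu(t,0)$, $i=1,2$, define the \emph{gain}
\begin{equation}\label{gain}
\G=\Big(\frac{|\xi(T)|}{|\xi(0)|}\Big)^{s-1}\exp\Big(-\int_0^T\frac{(B(t,0)\cdot\xi)^2}{|\xi|^2}\,dt\Big).
\end{equation}

\begin{lemma}\label{lem4}
Let $s>2$ and $\eps>0$. There is a smooth solution $V^\flat=(u^\flat,b^\flat)$ on $[0,T]$ with
\[
\|V^\flat(0)-V(0)\|_{B^s}\le\eps,\qquad\|u^\flat(T)\|_{H^s}\ge c_s\eps\,\G,
\]
where $c_s>0$ depends only on $s$. If $V$ is symmetric and $\xi(0)=e_1$, then $V^\flat$ can be taken symmetric.
\end{lemma}

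\begin{proof}
We may assume $|\xi(0)|=1$. Let $f_0$ be a smooth function supported in a small disc around the origin, odd in $x_2$, with $\|f_0\|_{L^2}=1$. On the image of the disc under the flow of $u$, solve
\begin{align*}
(\partial_t+u\cdot\nabla)\phi&=0,&\phi(0,x)&=\xi(0)\cdot x,\\
(\partial_t+u\cdot\nabla)f&=-\frac{(B\cdot\nabla\phi)^2}{|\nabla\phi|^2}f,&f(0,x)&=f_0(x).
\end{align*}
Then $\nabla\phi\ne0$ and $\nabla\phi(t,0)=\xi(t)$. We extend $f$ by zero and put
\[
z_h=h^{s+1}\nabla^\perp\Big(\frac f{|\nabla\phi|^2}\cos\frac\phi h\Big),\qquad
\zeta_h=-h^{s+2}\nabla^\perp\Big(\frac{f\,B\cdot\nabla\phi}{|\nabla\phi|^4}\sin\frac\phi h\Big).
\]
In the symmetric case, $Z_h(0)$ satisfies \eqref{sym}.

The leading terms in $L_1Z_h$ and $L_2Z_h$ have order $h^{s-1}$. Up to terms of order $h^s$,
\begin{gather*}
(\partial_t+u\cdot\nabla)\curl z_h\approx h^{s-1}\frac{(B\cdot\nabla\phi)^2}{|\nabla\phi|^2}f\cos\frac\phi h\approx B\cdot\nabla\curl\zeta_h,\\
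\Delta\zeta_h\approx h^{s-1}\frac{f\,B\cdot\nabla\phi}{|\nabla\phi|^2}\nabla^\perp\phi\,\cos\frac\phi h\approx-B\cdot\nabla z_h .
\end{gather*}
So these leading terms cancel. What remains is a finite sum of terms $h^{s+m}\psi e^{\pm i\phi/h}$, where $m\ge0$ and $\psi$ is smooth, independent of $h$ and supported in the support of $f$. One integration by parts shows that each term is $O(h^{s+1})$ in $H^{-1}$. Also, for each integer $m\ge0$,
\begin{equation}\label{asym}
h^{m-s}\|z_h\|_{H^m}\to2^{-1/2}\big\|f|\nabla\phi|^{m-1}\big\|_{L^2},\qquad\|\zeta_h\|_{H^m}=O(h^{s+1-m}).
\end{equation}
Thus Lemma \ref{lem3} applies to any fixed multiple of $Z_h$.

At $t=0$ we have $|\nabla\phi|=1$, so \eqref{asym} and \eqref{interp} give $\limsup\|Z_h(0)\|_{B^s}\le C_s$. At $t=T$ we use $\|z\|_{H^s}\ge\|z\|_{H^1}^s\|z\|_{L^2}^{1-s}$ to get
\[
\liminf_{h\to0}\|z_h(T)\|_{H^s}\ge2^{-1/2}\|f(T)\|_{L^2}^s\big\|f(T)/|\nabla\phi(T)|\big\|_{L^2}^{1-s}.
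\]
The flow preserves area, so the right side tends to $2^{-1/2}\G$ as the disc shrinks. Fix the disc so that it exceeds $\G/2$. Apply Lemma \ref{lem3} to $\eps Z_h/(2C_s)$. Since $z_h(T)$ tends weakly to zero in $H^s$, it is asymptotically orthogonal to $u(T)$. Hence $V^\flat=V^h$ has the required properties for small $h$.
\end{proof}

By Lemma \ref{lem4}, instability follows once we find solutions with arbitrarily small data and arbitrarily large gain.

\subsection{Proof of instability in Theorem \ref{thm2}}
Assume that $\inf_{k\neq0}|k|^{s-2}|n\cdot k|=0$. Given $0<\eps\le1$ and $L\ge1$, choose $k\neq0$ with $\alpha^2L\eps^{-2}\big(|k|^{s-2}|n\cdot k|\big)^2\le1/2$. Put
\[
e=k/|k|,\qquad\gamma=\alpha n\cdot k,\qquad U_0=\eps|k|^{1-s},\qquad T=L/U_0^2 .
\]
Then $\gamma^2T/|k|^2\le1/2$. The plane wave
\[
u=|k|^{-1}U(t)\sin(k\cdot x)\,e^\perp,\qquad b=|k|^{-1}P(t)\cos(k\cdot x)\,e^\perp
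\]
makes every nonlinear term in \eqref{sys} vanish. It is therefore an exact solution if
\[
U'=-\gamma P,\qquad P'=-|k|^2P+\gamma U .
\]
Take $U(0)=U_0$ and $P(0)=0$, so that $\|V(0)\|_{B^s}\le\eps$. We have $U^2+P^2\le U_0^2$, and hence $|P|\le|\gamma|U_0/|k|^2$ by Duhamel's formula. It follows that $U\ge U_0/2$ on $[0,T]$.

At the origin $u=0$ and $\xi'=-U(\xi\cdot e^\perp)e$. One solution is
\[
\xi(t)=\mu(t)e-U_0e^\perp,\qquad\mu(t)=1+U_0\int_0^tU\,dt'\ge1+\tfrac12U_0^2t .
\]
Thus $|\xi(T)|/|\xi(0)|\ge L/3$. Since $B\cdot e=\gamma/|k|$ and $|B|\le\alpha+1$,
\[
\int_0^T\frac{(B\cdot\xi)^2}{|\xi|^2}\,dt\le\frac{2\gamma^2T}{|k|^2}+2(\alpha+1)^2\int_0^\infty\frac{U_0^2\,dt}{(1+U_0^2t/2)^2}\le1+4(\alpha+1)^2 .
\]
So $\G\ge c(\alpha,s)L^{s-1}$. As $L$ is arbitrary, Lemma \ref{lem4} gives instability in $B^s$ and in $H^s$. \qed

\subsection{Proof of instability in Theorem \ref{thm1}}
Now $n=e_2$, and implicit constants may depend on $\alpha$. We call a symmetric solution \emph{doubly symmetric} if in addition $u_1,b_1$ are odd and $u_2,b_2$ are even in $x_1$. This property persists by uniqueness. It implies that $u_1,B_1,\omega,j$ vanish on the line $x_1=0$. On that line we write
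\[
v=u_2,\qquad\beta=b_2,\qquad\Omega=\partial_1\omega,\qquad J=\partial_1j=\Delta b_2,
\]
and a prime denotes $\partial_2$. The function $v$ is odd. The Cauchy--Schwarz inequality in $k_1$, applied on each dyadic shell, gives the trace bound
\begin{equation}\label{trace}
\|\Omega\|_{L^2(\T)}\lesssim\|u\|_{B^{5/2}} .
\end{equation}
The next lemma computes the total strain at the origin.

\begin{lemma}\label{lem5}
Let $V$ be smooth and doubly symmetric, with $d=\|V(0)\|_{B^{5/2}}$ small. Then $V$ is global, $\|V(t)\|_{B^{5/2}}\to0$, $\int_0^\infty\|v'\|_{L^\infty}\,dt\lesssim d$, and
\begin{equation}\label{strain}
\alpha^2\int_0^\infty v'(t,0)\,dt=-\frac1{2\pi}\int_0^{2\pi}(\pi-x_2)\,\Omega(0,x_2)\,dx_2+O\big(\|b(0)\|_{L^\infty}+d^2\big).
\end{equation}
\end{lemma}

\begin{proof}
All assertions except \eqref{strain} were proved in Section \ref{sec:stab}. There we also obtained
\begin{equation}\label{used}
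\sup_t\|V\|_{B^{5/2}}\lesssim d,\qquad\int_0^\infty\|b\|_{W^{2,\infty}}^2\,dt\lesssim d^2 .
\end{equation}
Restrict to $x_1=0$ the equation for $b_2$ and the $x_1$ derivative of the vorticity equation. Using $\partial_1u_1=-v'$ and $\partial_1B_1=-\beta'$, we get
\begin{align}
\alpha v'&=\beta_t-J+v\beta'-\beta v',\label{line1}\\
\Omega_t&=\alpha J'+(\beta J-v\Omega)'+2(v'\Omega-\beta'J).\label{line2}
\end{align}
For a periodic function $f$ put
\[
\ell_0(f)=f(0)-\frac1{2\pi}\int_0^{2\pi}f\,dx_2,\qquad\ell_1(f)=\frac1{2\pi}\int_0^{2\pi}(\pi-x_2)f\,dx_2 .
\]
Then $\ell_1(f')=-\ell_0(f)$ and $\ell_0(v')=v'(t,0)$. Apply $\alpha\ell_0$ to \eqref{line1} and $\ell_1$ to \eqref{line2}, and eliminate $\ell_0(J)$. The result is
\[
\alpha^2v'(t,0)=\frac{d}{dt}\big(\alpha\ell_0(\beta)+\ell_1(\Omega)\big)+\mathcal R,
\]
where
\[
\mathcal R=\ell_0(\beta J-v\Omega)-2\ell_1(v'\Omega-\beta'J)+\alpha\ell_0(v\beta'-\beta v').
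\]
Since $v(t,0)=0$, the value of $v\Omega$ at $x_2=0$ vanishes and $\|v\|_{L^\infty}\le\pi\|v'\|_{L^\infty}$. Therefore
\[
|\mathcal R|\lesssim\|v'\|_{L^\infty}\big(\|\Omega\|_{L^2(\T)}+\|b\|_{W^{1,\infty}}\big)+\|b\|_{W^{2,\infty}}^2 .
\]
By \eqref{trace} and \eqref{used}, $\int_0^\infty|\mathcal R|\,dt\lesssim d^2$. Finally $\ell_0(\beta)$ and $\ell_1(\Omega)$ tend to zero as $t\to\infty$. Integration in time gives \eqref{strain}.
\end{proof}

Let $Y(t,r)$ be the flow of $v$ on the line, with $Y(0,r)=r$, and put
\[
\Lambda(t,r)=\log\partial_rY(t,r)=\int_0^tv'(t',Y(t',r))\,dt' .
\]
The function $Y$ is odd in $r$, and $\Lambda$ is even. We now stack $N$ layers of size $\delta$.

\begin{lemma}\label{lem6}
There are $C_1,\delta_1>0$, depending only on $\alpha$, with the following property. For $0<\delta\le\delta_1$ and each integer $N\ge0$, there is a smooth doubly symmetric solution on some interval $[0,T]$ such that
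\begin{gather*}
\|V(0)\|_{H^{5/2}}^2\le C_1N\delta^2e^{2C_1N\delta},\qquad\|V(T)\|_{B^{5/2}}\le\delta^2,\\
\Lambda(T,0)\ge\frac{N\delta}{2\alpha^2},\qquad\sup_r|\Lambda(T,r)|\le C_1N\delta .
\end{gather*}
\end{lemma}

\begin{proof}
For $N=0$ take $V=0$. Let $V$ and $T$ be given for some $N$. Below, $C$ denotes constants that depend only on $\alpha$. Bounds written with $O(h^m)$ may depend on $V$ and $T$.

We first construct the new layer. Fix once and for all an odd function $\Phi\in C_c^\infty(\mathbb R)$ with $\Phi'''(0)=-1$. Put $\mu(t,r)=e^{\Lambda(t,r)-\Lambda(T,r)}$, and define $\Theta(t,y,x_2)$ by
\[
\Theta\big(t,y,Y(t,r)\big)=\mu^{-2}\,\Phi(\mu y)\sin Y(T,r).
\]
The function $\Theta$ is smooth, compactly supported in $y$, and odd in $y$ and in $x_2$. Also $\Theta(T,y,x_2)=\Phi(y)\sin x_2$. The product $\mu y$ is constant along the curves $\dot y=-v'y$, $\dot x_2=v$. Since $\Theta_{yy}=\Phi''(\mu y)\sin Y(T,r)$, it follows that
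\begin{equation}\label{transport}
(\partial_t-v'y\,\partial_y+v\,\partial_2)\Theta_{yy}=0 .
\end{equation}
For small $h$ set
\[
z_h=\delta h^3\nabla^\perp\big[\Theta(t,x_1/h,x_2)\big],\qquad Z_h=(z_h,0).
\]
This pair is doubly symmetric and is supported in a strip $|x_1|=O(h)$. For integers $m\ge0$ we have $\|z_h\|_{H^m}=O(h^{5/2-m})$, and more precisely
\begin{equation}\label{layer}
h^{m-5/2}\|z_h(t)\|_{H^m}\to\frac\delta{2\pi}\big\|\partial_y^{m+1}\Theta(t)\big\|_{L^2(\mathbb R\times\T,\,dy\,dx_2)} .
\end{equation}

Next we check the errors. We have $z_h=O(h^2)$ and $\curl z_h=\delta h\Theta_{yy}+\delta h^3\partial_2^2\Theta$. In the strip,
\[
u_1=-v'x_1+O(h^2),\qquad u_2=v+O(h),\qquad B_1=O(h).
\]
So \eqref{transport} shows that $L_1Z_h=O(h^2)$ pointwise. Likewise $L_2Z_h=z_h\cdot\nabla b-B\cdot\nabla z_h=O(h^2)$. Both errors are therefore $O(h^3)$ in $L^1_{x_1}L^2_{x_2}$. Since $H^1\subset L^\infty_{x_1}L^2_{x_2}$, they are $O(h^3)$ in $H^{-1}$. Lemma \ref{lem3} with $s=5/2$ gives a doubly symmetric solution
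\begin{equation}\label{Vh}
V^h=V+Z_h+o(1)\quad\text{in }C([0,T];B^{5/2}).
\end{equation}
In particular $V^h\to V$ in $C([0,T];C^1)$, so $\Lambda^h(T,\cdot)\to\Lambda(T,\cdot)$ uniformly.

We now estimate the data. At $t=0$ we have $\partial_y^{m+1}\Theta=\mu^{m-1}\Phi^{(m+1)}(\mu y)\sin Y(T,x_2)$ with $|\log\mu|\le C_1N\delta$. Interpolating \eqref{layer} between $m=2$ and $m=3$ gives
\[
\limsup_{h\to0}\|z_h(0)\|_{H^{5/2}}\le C\delta e^{C_1N\delta}.
\]
Since $z_h(0)$ tends weakly to zero in $H^{5/2}$, for small $h$ we get
\begin{equation}\label{data}
\|V^h(0)\|_{H^{5/2}}^2\le\|V(0)\|_{H^{5/2}}^2+C\delta^2e^{2C_1N\delta}.
\end{equation}

Finally we let the layer act. At $t=T$, \eqref{layer} and \eqref{interp} give $\limsup\|z_h(T)\|_{B^{5/2}}\le C\delta$. Also $\partial_1\curl z_h(T)=-\delta\sin x_2+O(h^2)$ on the line $x_1=0$. By \eqref{Vh}, \eqref{trace} and $\|V(T)\|_{B^{5/2}}\le\delta^2$, we can fix $h$ so small that \eqref{data} holds and
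\begin{gather*}
\|V^h(T)\|_{B^{5/2}}\le C\delta,\qquad\sup_r|\Lambda^h(T,r)-\Lambda(T,r)|\le\delta^2,\\
\|b^h(T)\|_{L^\infty}+\|\Omega^h(T)+\delta\sin x_2\|_{L^2(\T)}\le C\delta^2 .
\end{gather*}
Apply Lemma \ref{lem5} from time $T$. Since $\int_0^{2\pi}(\pi-x_2)\sin x_2\,dx_2=2\pi$, it gives
\[
\alpha^2\int_T^\infty(v^h)'(t,0)\,dt\ge\delta-C\delta^2,\qquad\int_T^\infty\|(v^h)'\|_{L^\infty}\,dt\le C\delta,
\]
and $\|V^h(t)\|_{B^{5/2}}\to0$. Take $C_1$ large and $\delta_1$ small in terms of $C$ and $\alpha$. Then for large $T'$, the solution $V^h$ on $[0,T']$ has the four required properties for $N+1$.
\end{proof}

We can now finish the proof of Theorem \ref{thm1}. Given $L\ge1$, apply Lemma \ref{lem6} with $N=\lceil2\alpha^2L/\delta\rceil$. Then
\[
\Lambda(T,0)\ge L,\qquad\|V(0)\|_{H^{5/2}}^2\le C(\alpha,L)\,\delta,
\]
and $\delta$ is as small as we please. At the origin we have $u=0$, $B_1=0$, $\partial_2u_1=0$ and $\partial_1u_1=-v'$. So $\xi(t)=e^{\Lambda(t,0)}e_1$ solves the equation for $\xi$, and $B(t,0)\cdot\xi(t)=0$. The gain \eqref{gain} is thus at least $e^{(s-1)L}$.

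The space $H^{5/2}$ embeds in $H^s$ for $s\le5/2$ and in $B^s$ for $s<5/2$. The symmetric case of Lemma \ref{lem4} therefore gives instability in each of these spaces with $s>2$. \qed

\end{document}
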